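# Doubles without open books, from two symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotschick proved that a product of surfaces of genus at least two with a manifold of non-zero signature has no open book decomposition, even after an arbitrary connected sum. His proof rests on the existence of surface bundles with non-zero signature. We give a self-contained proof in which this input is replaced by two symmetric $2\times2$ matrices and the involution $x\mapsto -x$ of the torus. The only prerequisite is basic homology theory with local coefficients.

## 1. Introduction

Manifolds are smooth and oriented. An *open book decomposition* of a closed manifold $X$ consists of a closed codimension two submanifold $K$, possibly empty, with a tubular neighbourhood $K\times D^2$, and a locally trivial fibration
$$\theta\colon X\setminus K\to S^1$$
given on that neighbourhood by $\theta(x,z)=z/|z|$. The fibres of $\theta$ are the *pages*. We write $\Sigma_g$ for the closed surface of genus $g$.

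**Theorem** (Kotschick [Ko]). *Let $M=\Sigma_{g_1}\times\dots\times\Sigma_{g_k}\times N$, where $k\ge1$, all $g_i\ge2$, and $N$ is a closed $4n$-manifold of non-zero signature. Then $M$ has no open book decomposition. Neither does $M\mathbin{\#} L$, for any closed manifold $L$ of the same dimension.*

The product $(\Sigma_2)^m$ is the double of (one-holed torus) $\times\,(\Sigma_2)^{m-1}$. So there are doubles without open book decompositions in every positive even dimension.

### Previous proofs

Winkelnkemper [W] observed that open books have signature zero. Kotschick pulls back a hypothetical open book to the total space of a fibre bundle of non-zero signature. This deduction is short, but it needs a surface bundle of non-zero signature over each $\Sigma_{g_i}$. Such bundles come from the branched covering constructions of Kodaira [Kd] and Atiyah [A], refined by Bryan and Donagi [BD] to reach base genus two. As Kotschick notes, the argument for products of surfaces already appears, with hindsight, in Neumann [N].

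There are two other recent approaches. In dimension four, Kastenholz [Ka] proved that open books have zero simplicial volume. Manin, Tshishiku and Weinberger [MTW], following Lusztig [L] and Gromov, use signatures of local systems to exclude open books on products of surfaces and on many other locally symmetric spaces. They show that these signatures are non-zero by means of Atiyah's bundles and index theory.

### What is new

We also use the signature of a local system. This invariant is classical [L, M1], and the three lemmas in Section 2 are standard arguments, included for completeness. It is also classical that the invariant can be non-zero on a surface. This follows from the signature formula of [A, L, M1] and Milnor's flat bundles of non-zero Euler class [Mi]. Alternatively, it can be computed from Meyer's cocycle formula [M2].

The new step is a proof of this non-vanishing that needs no signature formula (Section 3). The twisted homology of a one-holed torus is a plane, and the involution $x\mapsto-x$ acts on it by an isometry with square $-1$. This forces the intersection form to be definite. I have not found this argument in the literature.

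The resulting proof of the full theorem uses no surface bundles, branched covers, characteristic classes, index theory or simplicial volume. Its only numerical computation is one commutator of $2\times2$ matrices.

## 2. Twisted signatures

Let $W$ be a compact manifold of dimension $2m\geq2$. A *coefficient system* on $W$ is a local system $E$ of finite-dimensional real vector spaces with a parallel non-degenerate bilinear form. We require the form to be symmetric if $m$ is even and skew-symmetric if $m$ is odd.

Intersecting $m$-cycles, and pairing their coefficients at the intersection points, gives a symmetric bilinear form $v\cdot w$ on $H_m(W;E)$. Let $\sigma(W;E)$ be its signature, the number of positive eigenvalues minus the number of negative ones. We use the following standard facts.

* **Naturality.** The form is preserved by orientation-preserving embeddings of $2m$-manifolds that are covered by parallel isometries of the coefficients. Disjoint cycles have intersection number zero.
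* **Poincaré–Lefschetz duality.** The intersection pairing $H_i(W;E)\times H_{2m-i}(W,\partial W;E)\to\mathbb R$ is perfect.
* **Künneth formula.** The homology of a product, with coefficients in an external tensor product, is the graded tensor product of the homologies. On cross products the intersection pairing is the product of the pairings, up to a sign depending only on degrees and dimensions.

The first lemma is Novikov additivity, with its usual proof (cf. [AS, §7]).

**Lemma 1.** *If a hypersurface cuts a closed $2m$-manifold $X$ into compact pieces $U$ and $V$, then $\sigma(X;E)=\sigma(U;E)+\sigma(V;E)$.*

*Proof.* Let $P$ and $Q$ be the images of $H_m(U;E)$ and $H_m(V;E)$ in the non-degenerate space $H=H_m(X;E)$. By naturality, their signatures are $\sigma(U;E)$ and $\sigma(V;E)$. By duality, a class is orthogonal to $P$ exactly when it maps to zero in $H_m(X,V;E)\cong H_m(U,\partial U;E)$. Hence $P^\perp=Q$, and $R=P\cap Q$ is the radical of both $P$ and $Q$.

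Write $P=P_0\oplus R$ and $Q=Q_0\oplus R$. Then $P_0$ and $Q_0$ are non-degenerate and mutually orthogonal. Since $\dim H=\dim P+\dim Q$, the non-degenerate space $(P_0\oplus Q_0)^\perp$ has dimension $2\dim R$. It contains the totally isotropic subspace $R$, so its signature is zero. ∎

**Lemma 2.** *If a closed $2m$-manifold $X$ has an open book decomposition, then $\sigma(X;E)=0$ for every coefficient system $E$.*

*Proof.* The set $K\cup\theta^{-1}\{1,-1\}$ is a smooth hypersurface, since it meets $K\times D^2$ in $K\times[-1,1]$. It cuts $X$ into two pieces whose interiors are the preimages of the two open semicircles. Each interior is the product of a page with an open interval. Thus any two homology classes of a piece can be represented in two different pages, and so by disjoint cycles. Both pieces therefore have zero intersection form, and Lemma 1 applies. ∎

A coefficient system $E$ on $X$ with fibre $F$ gives one on any connected sum $X\mathbin{\#}L$: trivialise $E$ over the disc to be removed from $X$, and extend it by the constant system $F$ on the $L$ side. We call the result $E$ again.

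**Lemma 3.** *Let $X$ and $L$ be closed $2m$-manifolds. If some linear automorphism of $F$ changes the sign of its form, then $\sigma(X\mathbin{\#}L;E)=\sigma(X;E)$.*

*Proof.* A disc has no homology in degree $m$, so by Lemma 1 removing a disc from $X$ or $L$ does not change the signature. Applying Lemma 1 again gives
$$\sigma(X\mathbin{\#}L;E)=\sigma(X;E)+\sigma(L;F).$$
The given automorphism acts on $H_m(L;F)$ and changes the sign of the intersection form. Hence $\sigma(L;F)=0$. ∎

## 3. Surfaces

On a surface, a representation of the fundamental group in $SL_2(\mathbb R)$ defines a coefficient system with fibre $(\mathbb R^2,\det)$.

**Proposition 4.** *For every $g\ge2$ there is such a system $E$ on $\Sigma_g$ with*
$$\sigma(\Sigma_g;E)=\pm4\qquad\text{and}\qquad H_0(\Sigma_g;E)=H_2(\Sigma_g;E)=0.$$

*Proof.* Consider the following elements of $SL_2(\mathbb R)$:
$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
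B=\begin{pmatrix}1&2\\2&5\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
We have $J^2=-I$, and
$$JSJ^{-1}=S^{-1}\quad\text{for every symmetric }S\in SL_2(\mathbb R).\tag{1}$$
The commutator
$$
C=AB(BA)^{-1}=\begin{pmatrix}4&9\\3&7\end{pmatrix}\begin{pmatrix}7&-3\\-9&4\end{pmatrix}=\begin{pmatrix}-53&24\\-42&19\end{pmatrix}
$$
has trace $-34<-2$. So it has two distinct negative eigenvalues, and it is conjugate in $SL_2(\mathbb R)$ to a diagonal matrix. Since (1) applies to that diagonal matrix, we conclude that
$$C-I\text{ is invertible, and }C\text{ is conjugate to }C^{-1}\text{ in }SL_2(\mathbb R).\tag{2}$$

Let $T$ be the torus $\mathbb R^2/\mathbb Z^2$ with a small round open disc about $(\frac12,\frac12)$ removed. The group $\pi_1(T,0)$ is free on the two coordinate loops $a$ and $b$. Let $E$ be the coefficient system on $T$ with monodromy $\rho(a)=A$ and $\rho(b)=B$. Its monodromy around $\partial T$ is conjugate to $C$.

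*Step 1: $H_1(T;E)$ is two-dimensional, and its form is non-degenerate.*

The homology groups of $\partial T$ are isomorphic to the kernel and cokernel of $C-I$, so they vanish by (2). Hence $H_1(T;E)\to H_1(T,\partial T;E)$ is an isomorphism, and the form is non-degenerate by duality.

Also $H_0(T;E)=0$, because it is a quotient of $H_0(\partial T;E)$. Since $T\simeq S^1\vee S^1$, the homology of $T$ is computed by a complex $\mathbb R^4\to\mathbb R^2$. Therefore $\dim H_1(T;E)=2$.

*Step 2: the form is definite.*

The involution $\iota(x)=-x$ of $T$ preserves the orientation, fixes $0$, and inverts $a$ and $b$. Since $A$ and $B$ are symmetric, (1) gives
$$\rho(\iota_*\gamma)=J\rho(\gamma)J^{-1}\qquad\text{for all }\gamma\in\pi_1(T,0).$$
So the isometry $J$ of the fibre over $0$ extends by parallel transport to an isometry of $E$ covering $\iota$. Its square covers the identity and equals $-I$ on one fibre, hence on all fibres. It therefore induces an isometry $j$ of $H_1(T;E)$ with $j^2=-1$.

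For any $v\neq0$, the vectors $v,jv$ form a basis of $H_1(T;E)$, and
$$jv\cdot jv=v\cdot v,\qquad v\cdot jv=jv\cdot j^2v=-\,v\cdot jv.$$
In this basis the form is a scalar matrix, which is non-zero by Step 1. Thus $\sigma(T;E)=\pm2$.

*Step 3: closing up.*

Take two copies of $(T,E)$ with the same orientation, and glue the surfaces by an orientation-reversing diffeomorphism of their boundary circles. The result is $\Sigma_2$, with an orientation that agrees with both copies. The gluing map inverts the boundary monodromy, so by (2) it is covered by a parallel isometry of the coefficients. We obtain a coefficient system $E$ on $\Sigma_2$, and Lemma 1 gives
$$\sigma(\Sigma_2;E)=2\,\sigma(T;E)=\pm4.$$

For $g>2$, write $\Sigma_g=\Sigma_2\mathbin{\#}\Sigma_{g-2}$. A reflection of $\mathbb R^2$ changes the sign of $\det$, so the signature is still $\pm4$ by Lemma 3. For every $g\geq2$, some loop in $\Sigma_g$ has monodromy conjugate to $C$. Hence $H_0(\Sigma_g;E)=0$ by (2), and $H_2(\Sigma_g;E)=0$ by duality. ∎

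## 4. Proof of the theorem

An open book decomposition restricts to each component, so we may assume that $N$ and $L$ are connected. The dimension of $M$ is $2m$, where $m=k+2n$.

Choose $E_i$ on $\Sigma_{g_i}$ as in Proposition 4. Let $E$ be the tensor product of their pullbacks to $M$. Its form is a product of $k$ skew-symmetric forms, and $k\equiv m \pmod 2$, so $E$ is a coefficient system.

The homology of each $E_i$ is concentrated in degree one. By the Künneth formula,
$$H_m(M;E)=H_1(\Sigma_{g_1};E_1)\otimes\dots\otimes H_1(\Sigma_{g_k};E_k)\otimes H_{2n}(N;\mathbb R).$$
Up to an overall sign, the intersection form is the tensor product of the symmetric forms on the factors. Diagonalising these forms shows that their signatures multiply.

Since $k\ge1$, a reflection in the first factor of the fibre $(\mathbb R^2)^{\otimes k}$ changes the sign of its form. Lemma 3 now gives
$$\sigma(M\mathbin{\#}L;E)=\sigma(M;E)=\pm\,4^k\,\sigma(N)\neq0.$$
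By Lemma 2, neither $M$ nor $M\mathbin{\#}L$ has an open book decomposition. ∎

**Remark.** The saving comes from allowing real monodromy. The gluing in Step 3 only needs the conjugacy in (2), which is immediate in $SL_2(\mathbb R)$. There is no such conjugacy in $SL_2(\mathbb Z)$, for it would produce a torus bundle over $\Sigma_2$ with non-zero signature, contrary to [M2, Satz 3]. Lemma 2 does not require the coefficients to come from a bundle of manifolds, so no such bundle has to be constructed.

## References

[A] M. F. Atiyah, *The signature of fibre-bundles*, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73–84.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[BD] J. Bryan and R. Donagi, *Surface bundles over surfaces of small genus*, Geom. Topol. 6 (2002), 59–67.

[Ka] T. Kastenholz, *Simplicial volume of open books in dimension 4*, arXiv:2504.10975 (2025).

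[Kd] K. Kodaira, *A certain type of irregular algebraic surfaces*, J. Analyse Math. 19 (1967), 207–215.

[Ko] D. Kotschick, *Doubles without open book decompositions from higher signatures*, arXiv preprint, October 2025.

[L] G. Lusztig, *Novikov's higher signature and families of elliptic operators*, J. Differential Geom. 7 (1972), 229–256.

[MTW] F. Manin, B. Tshishiku and S. Weinberger, *Morse complexity of homology classes*, arXiv:2607.20259 (2026).

[M1] W. Meyer, *Die Signatur von lokalen Koeffizientensystemen und Faserbündeln*, Bonner Math. Schriften 53 (1972).

[M2] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973), 239–264.

[Mi] J. Milnor, *On the existence of a connection with curvature zero*, Comment. Math. Helv. 32 (1958), 215–223.

[N] W. D. Neumann, *Manifold cutting and pasting groups*, Topology 14 (1975), 237–244.

[W] H. E. Winkelnkemper, *Manifolds as open books*, Bull. Amer. Math. Soc. 79 (1973), 45–51.
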